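# Small specializations of covers with prescribed local behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular cover of the line over a number field can be specialized to a field with prescribed unramified behaviour at a finite set $S$ of large primes. The Hilbert–Grunwald theorem of Dèbes and Legrand bounds the specialization point by a constant times the product $Q$ of these primes. We replace $Q$ by $Q^{1/2+o(1)}$ for every $S$, and by $Q^{o(1)}$ when no prime of $S$ exceeds $Q^{o(1)}$. The local conditions are equidistributed in every arithmetic progression of that length, and no splitting hypothesis on the primes is needed. As an application, every nontrivial regular Galois group over $\mathbb Q$ has many realizations of discriminant at most $y$ with prescribed Frobenius classes at all large primes up to $c\log y\,\log\log\log y$.

## 1. Presentation

### 1.1. The question

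Let $f:X\to\mathbb P^1$ be a regular cover of degree $n\ge2$ over a number field $k$. In this section we take $k=\mathbb Q$. Suppose that an unramified étale $\mathbb Q_p$-algebra $E_p$ of degree $n$ is given for each prime $p$ in a finite set $S$, and put $Q=\prod_{p\in S}p$. Call an integer $t_0$ a *solution* if the specialization of $f$ at $t_0$ is a field that induces $E_p$ at every $p\in S$.

Dèbes and Legrand derived the following from their twisting lemma [DL1, Corollary 4.5]. Assume that the primes of $S$ are large and totally split in the constant field of the Galois closure of $f$, and that the type of each $E_p$ occurs in the geometric monodromy group. Then a whole residue class $t_0 \bmod \beta Q$ consists of solutions, with $\beta$ depending only on $f$ and
$$0\le t_0\le \beta Q. \tag{1}$$
We ask how small $t_0$ can be taken.

The bound (1) comes from the Chinese remainder theorem. The same construction is used in [DG] and [DL2], and later in [Le], [De] and [Mo]. As far as we know, the exponent $1$ of $Q$ has not been lowered for general covers.

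### 1.2. The main result

Let $P_1\ge P_2$ be the two largest primes of $S$, a missing one being read as $1$, and set $P=\max(P_1^{1/2},P_2)$. Thus $P\le\min(P_1,Q^{1/2})$. We prove that, for large $Q$, (1) can be replaced by
$$0\le t_0\le c\,P\,Q^{1/\log\log\log Q}. \tag{2}$$
This has the following consequences.

- For every $S$, one can take $t_0\le Q^{1/2+o(1)}$.
- For $m\ge2$ primes of comparable size, one can take $t_0\le Q^{1/m+o(1)}$.
- If $P_1=Q^{o(1)}$, one can take $t_0\le Q^{o(1)}$. For all large primes up to $x$, the bound is $\exp((1+o(1))x/\log\log x)$ in place of $\exp((1+o(1))x)$.

The precise statement, over any number field, is Corollary 4.1. It also replaces the splitting hypothesis by the necessary condition on the $E_p$; that part is routine. The corollary follows from an equidistribution theorem, Theorem 3.1.

### 1.3. The method

We use the $q$-analogue of van der Corput's method, due to Heath-Brown [HB] and Graham–Ringrose [GR]. Pomerance and Shparlinski [PS] applied it to pseudosquares, which amounts to the cover $Y^2=T$, and obtained a range of the same shape as ours. The method was extended to trace functions, with a bounded number of differencing steps, in [Po] and [WX]. The related Gowers norms are estimated in [FKM].

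Here the number of steps grows with $Q$, the primes have arbitrary sizes, and nothing is assumed about the monodromy group. The geometric input is that, in large characteristic, one of the translates of a cover along the vertices of a cube has a branch point shared by no other translate (§3.2).

### 1.4. Applications and limits

For a regular Galois group $G$ over $\mathbb Q$, Dèbes [De] constructs many $G$-extensions of discriminant at most $y$ with prescribed Frobenius classes at the large primes up to a constant times $\log y$. Corollary 4.3 extends this range by a factor $\log\log\log y$.

We do not reach the bound that we expect to be true, namely $t_0\le C^{|S|}(\log Q)^C$. In §4.3 we show that the exponent in (2) cannot be replaced by $o(1/\log\log Q)$. We also show that almost every interval of length $C^{|S|}$ realizes all the local conditions.

## 2. Basics

Throughout, $k$ is a number field of degree $d$ with ring of integers $\mathcal O$. A prime $v$ of $k$ has residue field $\mathbb F_v$, of order $q_v$. The symbol $\mathbb E$ denotes an average over a finite set.

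### 2.1. Covers and specializations

Fix a regular $k$-cover $f:X\to\mathbb P^1$ of degree $n\ge2$. Let $F(T,Y)\in\mathcal O[T,Y]$ be a defining polynomial, monic in $Y$, with discriminant $\Delta(T)$. If $t\in k$ and $\Delta(t)\neq0$, then $t$ is not a branch point, and the specialization of $f$ at $t$ is the étale algebra $E(t)=k[Y]/(F(t,Y))$.

Let $G\subset S_n$ and $\overline G$ be the Galois groups of $F$ over $k(T)$ and $\overline k(T)$. The group $\overline G$ is transitive. The constant field $\widehat k$ of the splitting field has Galois group $G/\overline G$ over $k$.

### 2.2. Frobenius conditions

Choose a prime $w$ of $\widehat k$ above each $v$, and let $G_v\subset G$ be the preimage of its decomposition group. By the Bertini–Noether theorem [FJ], all but finitely many $v$ are *good* in the following sense:

- $v\nmid n!$, $v$ is unramified in $\widehat k$, and $\Delta\not\equiv0 \bmod v$;
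- reduction identifies the Galois groups of $F \bmod v$ over $\mathbb F_v(T)$ and $\overline{\mathbb F}_v(T)$ with $G_v$ and $\overline G$.

For good $v$, let $\Phi_v\subset G_v$ be the coset of $\overline G$ above the Frobenius element of $w$. Each $t\in\mathbb F_v$ with $\Delta(t)\ne0$ has a Frobenius class $\mathrm{Frob}_t\subset\Phi_v$.

A *Frobenius condition* at $v$ is a nonempty set $\Lambda_v\subset\Phi_v$ that is stable under conjugation by $G_v$. We associate with it
$$A_v=\{t\in\mathbb F_v:\ \Delta(t)\ne0,\ \mathrm{Frob}_t\subset\Lambda_v\},\qquad a_v=|A_v|/q_v .$$

An unramified étale $k_v$-algebra $E_v$ of degree $n$ is determined by its *type*, the list of the degrees of its factors. Call $E_v$ *admissible* if this is the cycle type of an element of $\Phi_v$.

Admissibility is necessary for $E_v$ to be a specialization of $f$, because every specialization of the Galois closure contains $\widehat k$. Conversely, if $E_v$ is admissible, let $\Lambda_v$ be the set of elements of $\Phi_v$ of that type. By Hensel's lemma, $E(t)\otimes_k k_v\simeq E_v$ for every $t\in\mathcal O$ that reduces into $A_v$.

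### 2.3. Boxes

Fix an integral basis of $\mathcal O$, and let $\|z\|$ be the largest absolute value of the coordinates of $z$. For an integer $N\ge1$, let $\mathcal B(N)$ be the set of the $N^d$ elements whose coordinates lie in $[0,N)$. The following facts hold with constants depending only on $k$ and the basis.

(a) One has $|\mathrm N_{k/\mathbb Q}z|\ll\|z\|^d$.

(b) Every nonzero ideal $\mathfrak q$ contains some $c\ne0$ with $\|c\|\ll(\mathrm N\mathfrak q)^{1/d}$, by the box principle. Reducing modulo $c\mathcal O$, one sees that every class modulo $\mathfrak q$ has a representative satisfying a bound of the same form.

(c) For a function bounded by $1$, translation by $z$ changes the average over $\mathcal B(N)$ by $O(\|z\|/N)$.

For a finite set $S$ of primes, put $Q=\prod_{v\in S}q_v$. Let $P_1\ge P_2$ be the two largest terms of the family $(q_v)_{v\in S}$, a missing one being read as $1$, and put $P=\max(P_1^{1/2},P_2)$. Set $\varepsilon(Q)=1/\log\log\log Q$ if $Q\ge \exp(\exp e)$, and $\varepsilon(Q)=1$ otherwise.

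At most $d$ primes have a given norm, so $Q\ge |S|!/d^{|S|}$. For large $Q$ this gives
$$|S|\ll \log Q/\log\log Q. \tag{3}$$

### 2.4. Weil's estimate

Let $\Sigma$ be a Galois-stable set of $s$ geometric points of the affine line over $\mathbb F_q$. Let $\rho$ be a complex representation of $\pi_1(\mathbb A^1_{\mathbb F_q}\setminus\Sigma)$ with finite image. Suppose that the image of the geometric fundamental group has order prime to $q$ and fixes no nonzero vector. Then every additive character $\psi$, trivial or not, satisfies
$$\Big|\sum_{t\in\mathbb F_q\setminus\Sigma}\psi(t)\,\mathrm{tr}\,\rho(\mathrm{Frob}_t)\Big|\le s\,(\dim\rho)\sqrt q. \tag{4}$$
This is the Riemann hypothesis for curves combined with the Grothendieck–Ogg–Shafarevich formula; see [Ka, Chapters 2–3].

## 3. The equidistribution theorem

### 3.1. Statement

**Theorem 3.1.** *There are constants $m_1$ and $Q_*$, depending on $k$ and $F$, with the following properties. Every prime $v$ with $q_v>m_1$ is good, and every Frobenius condition at such a prime has $a_v\ge1/(2|G|)$.*

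*Let $S$ be a finite set of such primes with $Q\ge Q_*$, each given with a Frobenius condition. Let $t_1,\mu\in\mathcal O$ with $\mu$ prime to $S$, and let $N^d\ge PQ^{\varepsilon(Q)}$. Then the number of $s\in\mathcal B(N)$ such that $t_1+\mu s$ reduces into $A_v$ for every $v\in S$ is*
$$N^d\Big(\prod_{v\in S}a_v\Big)\big(1+\theta\,Q^{-1/\log\log Q}\big),\qquad|\theta|\le1 .$$
*If the primes of $S$ have degree one and distinct residue characteristics, the same holds for $s\in\{0,\dots,N-1\}$, with $d$ replaced by $1$.*

We first decompose the indicator function of $A_v$ into a constant and oscillating pieces (§3.2). We then estimate short sums of products of such pieces (§3.3).

### 3.2. Translates of a cover

Let $\varphi$ be a complex function on an abelian group and let $h=(h_1,\dots,h_j)$. Write
$$\partial_h\varphi(t)=\prod_{\omega\in\{0,1\}^j}\mathcal C^{|\omega|}\varphi(t+\omega\cdot h),$$
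where $\mathcal C$ is complex conjugation and $|\omega|=\sum\omega_i$. For $j=0$ this is $\varphi(t)$.

Given $C\ge1$, call $\varphi:\mathbb F_v\to\mathbb C$ *$C$-flat* if $|\varphi|\le1$, $\mathbb E\,\varphi=0$, and
$$\big|\mathbb E_t\,\psi(t)\,\partial_h\varphi(t)\big|\le C^{2^j}q_v^{-1/2} \tag{5}$$
for all $j\ge0$, all $h\in(\mathbb F_v^\times)^j$ and all additive characters $\psi$. Flatness is preserved by invertible affine substitutions.

**Lemma 3.2.** *There is a constant $C$, depending only on $d$, $|G|$ and $\deg\Delta$, such that every Frobenius condition at a good prime $v$ satisfies*
$$\big|a_v-|\Lambda_v|/|\overline G|\big|\le Cq_v^{-1/2}\qquad\text{and}\qquad \mathbf 1_{A_v}=a_v+\sum_i c_i\varphi_i,$$
*where the $\varphi_i$ are $C$-flat and $\sum_i|c_i|\le C$.*

The proof uses the following rectification argument, of a kind familiar in additive number theory [BLR].

**Lemma 3.3.** *Let $\Sigma$ be a nonempty set of at most $r$ vectors in an $\mathbb F_p$-vector space, and let $h_1,\dots,h_j$ be nonzero vectors. If $p>(2j+3)^{r+j}$, then some vector can be written in exactly one way as $\alpha-\omega\cdot h$ with $\alpha\in\Sigma$ and $\omega\in\{0,1\}^j$.*

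*Proof.* The $h_i$ and the nonzero differences of elements of $\Sigma$ are fewer than $p$ vectors. So some linear form $\lambda$ vanishes on none of them.

Apply the box principle to the $p$ multiples of $\lambda$. After replacing $\lambda$ by a nonzero multiple, we may assume that all the $\lambda(\alpha)$ and $\lambda(h_i)$ have integer representatives $\tilde\alpha$ and $\tilde h_i$ of absolute value less than $p/(2j+3)$.

The integers $\tilde\alpha-\omega\cdot\tilde h$ then lie in $(-p/2,p/2)$, so two of them are congruent only if they are equal. The $\tilde\alpha$ are distinct and the $\tilde h_i$ are nonzero. Hence the largest of these integers comes from a unique pair $(\alpha,\omega)$. ∎

*Proof of Lemma 3.2.* Put $q=q_v$ and $r=\deg\Delta$. Let $p$ be the characteristic of $\mathbb F_v$, and let $\Sigma\subset\overline{\mathbb F}_v$ be the zero set of $\Delta$. Let $u_0$ be the indicator function of $\Sigma\cap\mathbb F_v$.

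Let $\chi$ run over the irreducible characters of $G_v$ whose representation is nontrivial on $\overline G$. Put $u_\chi(t)=\chi(\mathrm{Frob}_t)/\chi(1)$ for $t\notin\Sigma$, and $u_\chi(t)=0$ for $t\in\Sigma$.

Expand the indicator function of $\Lambda_v$ in irreducible characters. The coefficients $b_\chi$ have absolute value at most $1$. The characters that are trivial on $\overline G$ together give the average over cosets of $\overline G$, which equals $\delta=|\Lambda_v|/|\overline G|$ on $\Phi_v$. Therefore
$$\mathbf 1_{A_v}=\delta-\delta u_0+\sum_\chi b_\chi\chi(1)u_\chi,\qquad \sum_\chi|b_\chi|\chi(1)\le|G|. \tag{6}$$

We claim that $u_0$ and the $u_\chi$ satisfy (5) with a constant $C_0=C_0(r,d)$. For $u_0$, the left side of (5) is at most $r/q$. If $p\le(2j+3)^{r+j}$, then $q\le p^d$ makes the right side at least $1$ for a suitable $C_0$. So it remains to treat $u_\chi$ when $p>(2j+3)^{r+j}$.

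Let $\rho$ be the representation of $\pi_1(\mathbb A^1\setminus\Sigma)$ with character $\chi$, and let $\Sigma_\rho\subset\Sigma$ be the set of points where it ramifies. This set is nonempty. Indeed $\rho(\overline G)$ is nontrivial of order prime to $p$, and the affine line over $\overline{\mathbb F}_v$ has no nontrivial connected tame étale cover.

Let $\rho_\omega$ be the pullback of $\rho$ under $t\mapsto t+\omega\cdot h$, conjugated if $|\omega|$ is odd. Outside a set of at most $2^jr$ points, on which it vanishes, $\partial_hu_\chi$ is the trace function of $\bigotimes_\omega\rho_\omega$ divided by the dimension.

Let $\Gamma$ and $\overline\Gamma$ be the images of the arithmetic and geometric fundamental groups under $\bigoplus_\omega\rho_\omega$. By Lemma 3.3 applied to $\Sigma_\rho$, there is a point at which exactly one of the $\rho_\omega$ ramifies, say $\rho_{\omega_0}$. Let $K$ be the group of elements of $\overline\Gamma$ that act trivially in all the other factors.

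The group $K$ is normal in $\Gamma$, and it is nontrivial because it contains the inertia at that point. Since $\rho_{\omega_0}$ is irreducible, $K$ fixes no nonzero vector of $\rho_{\omega_0}$. It therefore fixes no nonzero vector of the tensor product. By (4), the left side of (5) is at most $2^jrq^{-1/2}$. This proves the claim.

Let $u$ be $u_0$ or one of the $u_\chi$. The case $j=0$ gives $|\mathbb E\,u|\le C_0q^{-1/2}$. Put $\varphi=(u-\mathbb E\,u)/2$. Replacing the $2^j$ factors one at a time gives
$$|\partial_h\varphi-\partial_h(u/2)|\le2^j|\mathbb E\,u|.$$
So $\varphi$ is $C$-flat for a larger constant $C$. Averaging (6) gives the estimate for $a_v$, and subtracting that average from (6) gives the decomposition. ∎

### 3.3. Short sums

**Lemma 3.4.** *Fix $k$ and $C$. Let $S$ be a finite set of primes with $Q$ sufficiently large, and put $L=\log\log Q$. Let $I\subset S$ be nonempty, and let $\varphi_v$ be a $C$-flat function on $\mathbb F_v$ for each $v\in I$. If $N^d\ge PQ^{\varepsilon(Q)}$, then*
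$$\Big|\mathbb E_{s\in\mathcal B(N)}\prod_{v\in I}\varphi_v(s)\Big|\le Q^{-L^{-0.9}} .$$

*Proof.* All asymptotic notation refers to $Q\to\infty$ and is uniform once $k$ and $C$ are fixed. For $J\subset I$ write
$$\varphi_J=\prod_{v\in J}\varphi_v,\qquad \mathfrak q_J=\prod_{v\in J}v,\qquad Q_J=\prod_{v\in J}q_v.$$
Set
$$\varepsilon=\frac1{\log L},\qquad j=\Big\lceil\frac54\log L\Big\rceil,\qquad H=\lceil Q^{\varepsilon^3}\rceil,\qquad W=PQ^{0.9\varepsilon}.$$
Then $1/j\le0.8\,\varepsilon$ and $2^j\le2L^{0.87}$.

Let $z$ run over any finite family in $\mathcal O$ with $\|z\|\ll W^{1/d}$. By §2.3(c),
$$\big|\mathbb E_{s\in\mathcal B(N)}\varphi_I(s)\big|\le\max_{s}\big|\mathbb E_z\,\varphi_I(s+z)\big|+O\big(Q^{-\varepsilon/(10d)}\big). \tag{7}$$
If $Q_I\le Q^{\varepsilon/2}$, let $z$ run over representatives modulo $\mathfrak q_I$, chosen as in §2.3(b). The average over $z$ then vanishes and we are done. Assume from now on that $Q_I>Q^{\varepsilon/2}$.

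*Step 1: splitting the primes.* Order $I$ by decreasing norm. Let $I_0$ be the shortest initial segment with $Q_{I_0}>Q^{\varepsilon/2}$, and put $Q_0=Q_{I_0}$. Either $I_0$ is a single prime and $Q_0\le P^2$, or $Q_0\le Q^{\varepsilon}$. In both cases
$$Q^{\varepsilon/4}<Q_0^{1/2}\le WQ^{-0.4\varepsilon}. \tag{8}$$

The remaining primes have norm at most $P_2\le P$. Put them into successive blocks, closing a block as soon as its norm reaches $Q^{1/j}$. At most $j-1$ blocks get closed. Allowing empty blocks, we obtain
$$I=I_0\sqcup I_1\sqcup\dots\sqcup I_j,\qquad Q_{I_i}\le PQ^{0.8\varepsilon}\quad(1\le i\le j).$$
For $1\le i\le j$, choose $c_i\in\mathfrak q_{I_i}\setminus\{0\}$ with $\|c_i\|\ll Q_{I_i}^{1/d}$. By §2.3(a), we can also choose a box $\mathcal B_0$ with $|\mathcal B_0|\asymp\min(Q_0,W)$ whose elements are pairwise incongruent modulo $\mathfrak q_{I_0}$.

In (7) we take
$$z=x-x'+y_1c_1+\dots+y_jc_j,\qquad x,x'\in\mathcal B_0,\quad y_i\in\{0,\dots,H-1\}.$$
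This is allowed because $jH=Q^{o(\varepsilon)}$. Fix $s$ and put $M=\mathbb E_z\,\varphi_I(s+z)$.

*Step 2: differencing.* For $i\ge1$, the factor $\varphi_{I_i}(s+z)$ is bounded by $1$ and does not depend on $y_i$. Fix $x,x'$ and apply the Cauchy–Schwarz inequality $j$ times. The $i$-th application duplicates the variable $y_i$ and removes all copies of $\varphi_{I_i}$. Then apply Hölder's inequality in $x,x'$. The result is
$$|M|^{2^j}\le\mathbb E_{y,y'}\Big|\mathbb E_{x,x'}\,\partial_h\varphi_{I_0}\Big(s+\sum_iy_ic_i+x-x'\Big)\Big|, \tag{9}$$
where $h_i=(y_i'-y_i)c_i$. The terms in which some $h_i$ is zero contribute at most $j/H$.

*Step 3: the other terms.* Suppose that no $h_i$ is zero. The primes of $I_0$ that divide $h_i$ have total norm at most $|\mathrm Nh_i|/Q_{I_i}\le\kappa H^d$, where $\kappa\ge1$ depends only on $k$.

Each normalized Fourier coefficient of $\partial_h\varphi_{I_0}$ on $\mathcal O/\mathfrak q_{I_0}=\prod_{v\in I_0}\mathbb F_v$ is a product of local ones. Use (5) at the primes that divide no $h_i$, and the bound $1$ at the others. Every coefficient is then at most
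$$C^{2^j|S|}\,(\kappa H^d)^{j/2}\,Q_0^{-1/2}=Q^{o(\varepsilon)}Q_0^{-1/2}.$$
Here we used $2^j|S|\ll L^{-0.13}\log Q$, which follows from (3), and $j\log(\kappa H^d)\ll\varepsilon^2\log Q$.

The elements of $\mathcal B_0$ are incongruent, so Parseval's identity gives
$$\sum_\psi|\mathbb E_{x\in\mathcal B_0}\psi(x)|^2=Q_0/|\mathcal B_0|,$$
where $\psi$ runs over the additive characters modulo $\mathfrak q_{I_0}$. By Fourier expansion and (8), the inner average in (9) is at most
$$Q^{o(\varepsilon)}\max\big(Q_0^{-1/2},\,Q_0^{1/2}/W\big)\le Q^{-\varepsilon/5}.$$

Thus $|M|^{2^j}\le j/H+Q^{-\varepsilon/5}\le Q^{-\varepsilon^3/2}$. For large $Q$ we have $\varepsilon^3/2^{j+1}\ge2L^{-0.9}$, so the lemma follows from (7). ∎

### 3.4. Proof of Theorem 3.1

The first assertion follows from Lemma 3.2 if $m_1$ is large enough.

Multiply the decompositions of Lemma 3.2 over $v\in S$ and evaluate at $t_1+\mu s$. The constant term is $\prod a_v\ge(2|G|)^{-|S|}$. Every other term is a multiple of a nonempty product of $C$-flat functions of $s$. The absolute values of the coefficients add up to at most $(1+C)^{|S|}$.

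By Lemma 3.4 and (3), the relative error is at most
$$\big(2|G|(1+C)\big)^{|S|}\,Q^{-L^{-0.9}}=Q^{O(1/L)-L^{-0.9}}\le Q^{-1/L}$$
for large $Q$.

In the last assertion the $\mathbb F_v$ are distinct prime fields, and we apply Lemma 3.4 over $\mathbb Q$ instead of $k$. ∎

## 4. Applications

### 4.1. The Hilbert–Grunwald theorem

**Corollary 4.1.** *Let $f:X\to\mathbb P^1$ be a regular cover of degree $n\ge2$ over a number field $k$ of degree $d$. There are constants $m_0,c$ and a nonzero ideal $\mathfrak b$ with the following property. Let $S$ be a finite set of primes of norm greater than $m_0$, each given with an admissible unramified étale $k_v$-algebra $E_v$. Then there is $t_0\in\mathcal O$ such that:*

*(i) $\|t_0\|^d\le c\,P\,Q^{\varepsilon(Q)}$;*

*(ii) every $t\in\mathcal O$ congruent to $t_0$ modulo $\mathfrak b\prod_{v\in S}v$ lies outside the branch locus, $E(t)$ is a field of degree $n$, and $E(t)\otimes_kk_v\simeq E_v$ for all $v\in S$.*

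*If the primes of $S$ have degree one and distinct residue characteristics, then (ii) also holds for a rational integer $t_0$ with $0\le t_0\le c\,P\,Q^{\varepsilon(Q)}$.*

Take for $S$ one prime above each of several rational primes that split totally in $\widehat k$. Then $\Phi_v=\overline G$, and the last assertion is [DL1, Corollary 4.5] with (2) in place of (1).

*Proof.* As in [DG] and [DL1], auxiliary primes ensure irreducibility. For each conjugacy class of $\overline G$, choose a different rational prime greater than $m_1$ that splits totally in $\widehat k$. Choose a prime $v$ above it, and take the class as $\Lambda_v$. Let $S_0$ be the set of these primes $v$, let $\mathfrak b$ be their product, and let $m_0$ be their largest norm.

For $v\in S$, let $\Lambda_v$ be the set of elements of $\Phi_v$ whose cycle type is the type of $E_v$. Passing from $S$ to $S\cup S_0$ multiplies $PQ^{\varepsilon(Q)}$ by a bounded factor.

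Apply Theorem 3.1 to $S\cup S_0$ with $t_1=0$ and $\mu=1$. It provides a point $t_0$ of the required size that reduces into every $A_v$. If the norm of $S\cup S_0$ is less than $Q_*$, use the Chinese remainder theorem instead.

Let $t$ be as in (ii). Then $\Delta(t)\neq0$, and the local conclusions follow from §2.2. The Galois group of $F(t,Y)$ over $\widehat k$ is a subgroup of $\overline G$ that meets every conjugacy class. By Jordan's lemma it equals $\overline G$. It is therefore transitive, and $E(t)$ is a field. ∎

**Remark 4.2.** One may also prescribe, at a fixed finite set of further primes, the specializations of $f$ at given integral local points outside the branch locus. These primes may be small or bad, and the algebras may be ramified. By Krasner's lemma such conditions follow from one congruence $t\equiv t_1 \bmod\mu$, which Theorem 3.1 allows. The quantities $m_0$, $c$ and $\mathfrak b$ then depend on these extra data.

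### 4.2. Regular Galois groups over $\mathbb Q$

**Corollary 4.3.** *Let $f:X\to\mathbb P^1$ be a regular Galois $\mathbb Q$-cover with group $G\neq1$, and put $\delta=\deg\Delta$.*

*(a) For every $\eta>0$ there is $c>0$ such that the following holds for all large $y$. Prescribe a conjugacy class of $G$ for each prime $p$ with*
$$m_0<p\le c\log y\,\log\log\log y .$$
*Then at least $y^{1/\delta-\eta}$ distinct specializations $E/\mathbb Q$ of $f$ have group $G$, satisfy $|d_E|\le y$, and are unramified with the prescribed Frobenius class at each of these primes.*

*(b) Suppose that $X$ has an unramified rational point. Then, for some $c>0$, infinitely many specializations $E/\mathbb Q$ have group $G$ and are totally split at every prime $p\le c\log|d_E|\,\log\log\log|d_E|$.*

In [De, Theorem 1.1] the primes go up to $(\log y)/\delta'$ and the number of fields is $y^{(1-1/|G|)/\delta'}$, for any $\delta'>\delta$. The main point of (a) is the longer range of primes. The better count comes from the ramification argument of Dvornicich and Zannier [DZ].

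*Proof.* (a) We may assume $\eta<1/\delta$. Put $c=\eta/3$ and $x=c\log y\log\log\log y$. Let $S$ consist of the primes in $(m_0,x]$ together with the set $S_0$ from the proof of Corollary 4.1. Then $\log Q\sim x$, so $PQ^{\varepsilon(Q)}=y^{c+o(1)}$. Theorem 3.1 therefore applies with $N=\lceil y^{\eta/2}\rceil$, and the count it gives is $N^{1-o(1)}$.

Choose $B\asymp y^{1/\delta}$ such that $|\Delta(t)|\le y$ on $[0,B]$. Let $D\in\mathbb Z[T]$ be the minimal polynomial of a finite branch point. By the Tchebotarev theorem, there are $\gg B/(N\log y)$ primes $\ell\in[B/(2N),B/N]$ modulo which $D$ has a simple root $t_\ell\in[0,\ell)$. These primes exceed $N$ and do not belong to $S$.

Fix such a prime $\ell$, and consider the integers $t=t_\ell+\ell s\le B$ with $0\le s<N$. At least two of them meet all the Frobenius conditions. At most one has $\ell^2\mid D(t)$, because $N<\ell$. So there is a suitable $t$ such that $\ell$ divides $D(t)$ exactly once.

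For large $\ell$ this forces $\ell$ to ramify in $E(t)$ [Be, Proposition 4.2]. The field $E(t)$ has group $G$, and its discriminant divides $\Delta(t)$. A field of discriminant at most $y$ is ramified at only $O(1)$ of the primes $\ell$. We thus obtain $\gg y^{1/\delta-\eta/2}/\log y$ distinct fields.

(b) After a change of coordinate, the rational point lies above $0$. By Krasner's lemma, there is an integer $\mu$ composed of the primes $p\le m_1$ such that these primes split totally in the specialization at every multiple of $\mu$.

Apply Theorem 3.1 with $t_1=0$, with the trivial class at each prime in $(m_1,x]$, and with $N=\lceil PQ^{\varepsilon(Q)}\rceil$. It gives $N^{1-o(1)}$ values of $s$. Only $O(N^{1/2})$ values of $s<N$ give a Galois group smaller than $G$ [Se, §9.7].

So some specialization $E$ has group $G$, is totally split at every $p\le x$, and satisfies $\log|d_E|\ll x/\log\log x$. Letting $x\to\infty$ proves (b). ∎

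### 4.3. How small can the specialization point be?

We take $k=\mathbb Q$.

Let $S$ be the set of primes in $(m_0,x]$ that split totally in $\widehat k$. Each of them has at least two admissible algebras, and different data have different solutions. So for some data every solution $t_0$ satisfies
$$2|t_0|+1\ge2^{|S|}=Q^{(\log2+o(1))/\log\log Q}.$$
For these sets $S$ we have $P\le x$. The best exponent in (2) therefore lies between $(\log 2+o(1))/\log\log Q$ and $1/\log\log\log Q$.

The restriction to unramified algebras is essential. For $Y^2=T$, ramification at all the primes of a set $S$ of odd primes forces $Q\mid t_0$.

The lower bound $2^{|S|}$ has the right shape for almost all intervals.

**Proposition 4.4.** *There is an integer $C_1$ with the following property. Let $S$ be a set of $m\ge1$ primes greater than $m_1$. For all $t_1 \bmod Q$ outside a proportion at most $2^{-m}$, every system of Frobenius conditions on $S$ is met by an integer in $[t_1,t_1+C_1^m)$.*

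*Proof.* Let $\varphi_I$ be a nonempty product of $C$-flat functions, as in Lemma 3.4. It has mean zero, and its Fourier coefficients are at most $C^mQ_I^{-1/2}$, by (5) with $j=0$. Counting congruent pairs in $[0,N)$ gives
$$\sum_{\psi\ne1}|\mathbb E_{0\le s<N}\psi(s)|^2\le Q_I/N.$$
By Parseval's identity,
$$\mathbb E_{t_1}\big|\mathbb E_{0\le s<N}\,\varphi_I(t_1+s)\big|^2\le C^{2m}/N.$$

Expand as in §3.4 and apply Markov's inequality. A given system is missed for a proportion at most $(2|G|C(1+C))^mN^{-1/2}$ of the $t_1$. There are at most $2^{|G|m}$ systems. It suffices to take $N=C_1^m$ with $C_1$ large. ∎

Whether a comparable bound holds for the interval starting at $0$ remains open. For large primes, the factor $P$ would have to be removed. For a single prime and the cover $Y^2=D(T)$, this is the problem of the least $t$ such that $D(t)$ is a quadratic non-residue. For small primes, the obstacle is the power $2^j$ in (9), which limits our argument to $O(\log\log\log Q)$ differencing steps.
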